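\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[margin=33mm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclarePairedDelimiter\ceil\lceil\rceil
\DeclarePairedDelimiter\floor\lfloor\rfloor
\DeclareMathOperator{\mad}{mad}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Clustered Choosability of Sparse Graphs]{Clustered Choosability of Sparse Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A colouring of a graph has \emph{clustering} $c$ if no connected monochromatic subgraph has more than $c$ vertices. Hendrey and Wood [\emph{Combin.\ Probab.\ Comput.}, 2019] proved that lists of size $\floor{\frac23 m+1}$ suffice to colour a graph of maximum average degree $m$ with clustering $O(m)$. We give a short self-contained proof, which reduces the clustering to $3$. More generally, lists of size $k$ suffice for clustering $c$ whenever $m<\frac{2c}{c+1}k$. We use the edge weights with which Grzesik, Kopfov\'a, Kucheriya, Li and Prorok [2026] obtained this bound for ordinary colourings. They find the weights using the max-flow min-cut theorem and an existence theorem for the Bradley--Terry model. We need only that a non-increasing sequence of positive numbers converges. The same sequence handles the full form of the Hendrey--Wood theorem, in which small subgraphs may be dense.
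\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

This paper gives a short proof of a theorem of Hendrey and Wood~\cite{HW19} on improper list-colourings of sparse graphs. The \emph{maximum average degree} $\mad(G)$ of a graph $G$ is the largest value of $2|E(H)|/|V(H)|$ over the non-empty subgraphs $H$ of $G$. Suppose that each vertex of $G$ has been given a colour. An edge is \emph{monochromatic} if its ends receive the same colour, and a \emph{monochromatic component} is a component of the graph that remains when all other edges are deleted. The colouring has \emph{defect} $d$ if no vertex is incident with more than $d$ monochromatic edges, and has \emph{clustering} $c$ if no monochromatic component has more than $c$ vertices. Thus clustering $d+1$ implies defect $d$.

A \emph{$k$-list-assignment} $L$ provides each vertex $v$ with a set $L(v)$ of at least $k$ colours, and an \emph{$L$-colouring} takes the colour of each vertex $v$ from $L(v)$. A graph is \emph{$k$-choosable with clustering $c$} if each of its $k$-list-assignments $L$ admits an $L$-colouring with clustering $c$, and likewise for defect. Wood~\cite{WoodSurvey} surveys both notions.

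\subsection{Defective Choosability}

Havet and Sereni~\cite{HS06} showed that for graphs with maximum average degree at most $m$, lists of size $\floor{\frac m2}+1$ guarantee bounded defect, and that fewer colours do not, even if all the lists are equal. Hendrey and Wood sharpened the bound on the defect.

\begin{thm}[{\cite[Theorem~2]{HW19}}]
\label{HWdefect}
If $d\geq0$ and $k\geq1$ are integers and $\mad(G)<\frac{2d+2}{d+2}k$, then $G$ is $k$-choosable with defect $d$.
\end{thm}

\subsection{Clustered Choosability}

Defect $1$ is the same as clustering $2$. So by Theorem~\ref{HWdefect}, lists of size $\floor{\frac34\mad(G)+1}$ give clustering $2$, as Kopreski and Yu~\cite{KY17} had shown for ordinary colourings. Hendrey and Wood~\cite[Theorem~5]{HW19} lowered $\frac34$ to $\frac7{10}$ with clustering $9$. Their main theorem lowers it to $\frac23$.

\begin{thm}[{\cite[Theorem~6]{HW19}}]
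\label{HWmain}
If $\mad(G)=m$, then $G$ is $\floor{\frac23m+1}$-choosable with clustering $57\floor{\frac23m}+6$.
\end{thm}

Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{GKKLP26} recently proved that for $a,b>0$, the vertices of a graph with maximum average degree less than $a+b$ can be split into two sets, inducing subgraphs with maximum average degree less than $a$ and less than $b$. Splitting repeatedly, they obtained the following result for ordinary colourings.

\begin{thm}[{\cite[Theorem~4]{GKKLP26}}]
\label{Ordinary}
If $c,k\geq1$ are integers and $\mad(G)<\frac{2c}{c+1}k$, then $G$ is $k$-colourable with clustering $c$.
\end{thm}

We prove Theorem~\ref{HWmain} by proving the list version of Theorem~\ref{Ordinary}.

\begin{thm}[\S\ref{Colouring}]
\label{Main}
If $c,k\geq1$ are integers and $\mad(G)<\frac{2c}{c+1}k$, then $G$ is $k$-choosable with clustering $c$.
\end{thm}

Taking $c=3$ and $k=\floor{\frac23\mad(G)+1}$ gives Theorem~\ref{HWmain} with clustering $3$, and hence also the $\frac7{10}$ result. Taking $c=d+1$ gives Theorem~\ref{HWdefect}. Taking $c$ large shows that lists of size $\floor{\frac m2}+1$ give bounded clustering when $\mad(G)\leq m$, which matches the lower bound of Havet and Sereni.

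\subsection{Generalisation}

The full form of Theorem~\ref{HWmain} places no restriction on small subgraphs. For an integer $n_0\geq1$, define $\mad(G,n_0)$ in the same way as $\mad(G)$, but using only those subgraphs $H$ with $|V(H)|\geq n_0$. If there are none, its value is $0$.

\begin{thm}[{\cite[Theorem~8]{HW19}}]
\label{HWgeneral}
If $k,n_0\geq1$ are integers and $\mad(G,n_0)<\frac32k$, then $G$ is $k$-choosable with clustering $\max\{\ceil{\frac{n_0-1}{k}},\,57k-51\}$.
\end{thm}

The next result implies Theorems~\ref{HWdefect}--\ref{HWgeneral}, and it is the one that we prove.

\begin{restatable}[\S\ref{Colouring}]{thm}{GeneralTheorem}
\label{General}
If $c,k,n_0\geq1$ are integers and $\mad(G,n_0)<\frac{2c}{c+1}k$, then $G$ is $k$-choosable with clustering $\max\{\ceil{\frac{n_0-1}{k}},\,c\}$.
\end{restatable}

The case $n_0=1$ is Theorem~\ref{Main}. The case $c=3$ is Theorem~\ref{HWgeneral} with $57k-51$ reduced to $3$. The case $c=d+1$ implies the corresponding extension of Theorem~\ref{HWdefect} in \cite[Theorem~7]{HW19}. (Hendrey and Wood also obtained two by-products for graphs of given maximum degree~\cite[Theorems~9 and~10]{HW19}, which we do not reprove.)

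\subsection{Comparison with Earlier Proofs}

Hendrey and Wood prove Theorem~\ref{HWgeneral} by an induction that leaves a subgraph of bounded degree to be coloured. They colour it so that the monochromatic components are paths and cycles. They then break these up, using Haxell's theorem on independent transversals~\cite{Haxell01} and a recolouring procedure adapted from Haxell, Szab\'o and Tardos~\cite{HST03}. None of these steps is needed here.

The closest work to ours is that of Grzesik et al.~\cite{GKKLP26}, whose proof has two parts. The first finds positive vertex labels such that, when every edge is shared between its ends according to their labels, no vertex receives too much. The second turns the labels into edge weights, applies a weighted form of the recolouring argument of Lov\'asz~\cite{Lovasz66}, and counts monochromatic edges by adding up shares. The labels, the weights and this way of counting are all due to them. Although they do not consider lists, their second part adapts easily, as we do in Section~\ref{Colouring}.

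Our contribution is to the first part, which is where the difficulty lies. In~\cite{GKKLP26}, a fractional orientation of each component is obtained from the max-flow min-cut theorem, is perturbed to avoid the values $0$ and $1$, and is then converted into labels by Ford's existence theorem~\cite{Ford57} for the Bradley--Terry model. Lemma~\ref{Labels} replaces all three steps by one explicit monotone recursion. It also assumes nothing about the graph: the labels that tend to $0$ mark out a dense subgraph. This is what lets us treat $\mad(G,n_0)$ without any induction on $G$.

\section{Definitions}
\label{Definitions}

Graphs are finite and simple. The set of neighbours of a vertex $v$ is denoted by $N(v)$. For $A\subseteq V(G)$, we write $e(A)$ for the number of edges of the induced subgraph $G[A]$.

\section{Using Vertex Labels}
\label{Labelling}

This section constructs the labels. Think of each edge as one unit of load, divided between its ends in proportion to their labels. Lowering a label moves load from that vertex to its neighbours. We start with all labels equal to $1$ and keep lowering them. The recursion is Zermelo's iteration for rating chess players~\cite{Zermelo29} (see also~\cite{Hunter04}), with a constant added to the denominator as in the Bayesian version of Caron and Doucet~\cite{CD12}. No result from these papers is used.

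\begin{lem}
\label{Labels}
For every graph $G$ and real number $a>0$, there is a function $x\colon V(G)\to[0,1]$ such that the (possibly empty) set $A:=\{v:x(v)=0\}$ satisfies $e(A)\geq a|A|$, and
\begin{equation}
\label{Load}
\sum_{u\in N(v)}\frac{x(v)}{x(u)+x(v)}<a\qquad\text{for each }v\in V(G)\setminus A.
\end{equation}
\end{lem}

\begin{proof}
Define functions $x_0,x_1,\ldots\colon V(G)\to(0,1]$ by $x_0(v):=1$ and
\[
x_{i+1}(v):=a\,\bigg(a+\sum_{u\in N(v)}\frac{1}{x_i(u)+x_i(v)}\bigg)^{-1}.
\]
The right-hand side is non-decreasing in each value of $x_i$. Since $x_1\leq x_0$ pointwise, induction gives $x_{i+1}\leq x_i$ for all $i$. So $x_i$ converges to a function $x\colon V(G)\to[0,1]$. Rearranging the recursion,
\begin{equation}
\label{Identity}
a\,\frac{x_i(v)}{x_{i+1}(v)}=a\,x_i(v)+\sum_{u\in N(v)}\frac{x_i(v)}{x_i(u)+x_i(v)}.
\end{equation}
If $v\notin A$, then the left-hand side tends to $a$, and $a\,x_i(v)$ has a positive limit. This proves \eqref{Load}.

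Now sum \eqref{Identity} over $v\in A$. The left-hand side is at least $a|A|$, since $x_{i+1}\leq x_i$. On the right, the two terms belonging to an edge of $G[A]$ add up to $1$. Every other term is either $a\,x_i(v)$ or $x_i(v)/(x_i(u)+x_i(v))$, where $v\in A$ and $u\notin A$, and so tends to $0$. Hence $a|A|\leq e(A)$.
\end{proof}

If $a>\frac12\mad(G)$, then $A$ is empty, and the numbers $1/x(v)$ are the labels required in \cite[Lemma~5]{GKKLP26}. So Lemma~\ref{Labels} also makes the proof of the partition theorem of Grzesik et al.\ self-contained.

\section{Clustered Choosability and Maximum Average Degree}
\label{Colouring}

This section uses the labels to prove the main result, and with it Theorem~\ref{Main}.

\GeneralTheorem*

\begin{proof}
Consider a $k$-list-assignment $L$ of $G$. We may assume that every list has exactly $k$ colours. Let $x$ and $A$ be given by Lemma~\ref{Labels} with $a:=\frac{c}{c+1}k$, and put $B:=V(G)\setminus A$ and $q:=\ceil{\frac{n_0-1}{k}}$. Since $e(A)\geq a|A|$ and $\mad(G,n_0)<2a$, we have $|A|\leq n_0-1\leq kq$.

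Colour the vertices of $A$ in turn, giving each a colour from its list that has so far been used fewer than $q$ times. Such a colour exists because fewer than $kq$ vertices have been coloured. Give each edge $uv$ with an end in $B$ the weight $1/(x(u)+x(v))$, and give the other edges weight $0$. Extend the colouring of $A$ to an $L$-colouring $\phi$ of $G$ whose monochromatic edges have the least possible total weight.

Let $v\in B$. For some colour $\beta\in L(v)$, the edges from $v$ to vertices coloured $\beta$ carry at most $\frac1k$ of the total weight at $v$. The same is true of $\phi(v)$, as otherwise recolouring $v$ by $\beta$ would improve $\phi$. Multiplying by $x(v)$ and applying \eqref{Load},
\begin{equation}
\label{MonoLoad}
\sum_{\substack{u\in N(v)\\ \phi(u)=\phi(v)}}\frac{x(v)}{x(u)+x(v)}
\;\leq\;\frac1k\sum_{u\in N(v)}\frac{x(v)}{x(u)+x(v)}
\;<\;\frac{c}{c+1}.
\end{equation}

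A vertex $u\in A$ would contribute $1$ to the first sum, so no monochromatic edge joins $A$ to $B$. Each monochromatic component inside $A$ has at most $q$ vertices. Suppose that a monochromatic component inside $B$ has more than $c$ vertices. Then it contains a tree $T$ with $c+1$ vertices and $c$ edges. Sum \eqref{MonoLoad} over $v\in V(T)$. On the left, the two terms belonging to an edge of $T$ add up to $1$, and no term is negative. Thus $c<(c+1)\frac{c}{c+1}=c$, a contradiction.
\end{proof}

The argument also applies to the correspondence colourings of Dvo\v{r}\'ak and Postle~\cite{DP18}. There each edge $uv$ carries a matching between $L(u)$ and $L(v)$, and counts as monochromatic if $\phi(u)$ is matched to $\phi(v)$. Once $\phi(u)$ is fixed, at most one colour of $v$ makes $uv$ monochromatic, so \eqref{MonoLoad} still holds. Bounding the components inside $A$ by $|A|$ gives clustering $\max\{n_0-1,c\}$. In particular, Theorem~\ref{Main} holds unchanged in this setting, and hence so do Theorems~\ref{HWdefect} and~\ref{HWmain}.

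\section{Earth-Moon Graphs and Thickness}
\label{Thickness}

The last two sections revisit the applications in~\cite{HW19}. We use Theorem~\ref{Main} in the following form: if $\mad(G)<m<2k$, then $G$ is $k$-choosable with clustering $\ceil{\frac{m}{2k-m}}$. For ordinary colourings, Theorems~\ref{ThicknessThm} and~\ref{LayoutThm} already follow from Theorem~\ref{Ordinary}.

A graph has \emph{thickness} at most $t$ if it is a union of $t$ planar graphs, and is an \emph{earth-moon} graph if this holds with $t=2$. Hendrey and Wood showed that lists of size $4t$ give clustering $228t-51$, and left open whether seven colours give bounded clustering for earth-moon graphs. By Euler's formula we may take $m=6t$, which yields the following.

\begin{thm}
\label{ThicknessThm}
For $t\geq1$, graphs of thickness at most $t$ are:
\begin{itemize}
\item $4t$-choosable with clustering $3$,
\item $(3t+1)$-choosable with clustering $3t$.
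\end{itemize}
In particular, earth-moon graphs are $7$-choosable with clustering $6$.
\end{thm}

A graph $G$ has \emph{$g$-thickness} at most $t$ if it is a union of $t$ graphs of Euler genus at most $g$. By Euler's formula, a subgraph of $G$ with $n\geq1$ vertices then has fewer than $3t(n+g)$ edges. Hence $\mad(G,6tg+1)<6t+1$. Apply Theorem~\ref{General} with $k=3t+1$, $c=6t+1$ and $n_0=6tg+1$. Since $\frac{2c}{c+1}k=6t+1$ and $\ceil{\frac{n_0-1}{k}}\leq2g$, we obtain the next result.

\begin{thm}
For $g\geq0$ and $t\geq1$, graphs of $g$-thickness at most $t$ are $(3t+1)$-choosable with clustering $\max\{2g,\,6t+1\}$.
\end{thm}

\section{Stack and Queue Layouts}
\label{Layouts}

An \emph{$s$-stack graph} is one whose vertices can be ordered, and whose edges can be split into $s$ classes, so that no class contains edges $uv$ and $u'v'$ with $u<u'<v<v'$. An \emph{$s$-queue graph} is defined by forbidding $u<u'<v'<v$ instead. These graphs have maximum average degree less than $2s+2$ and less than $4s$, respectively; see \cite[Section~9]{HW19}, where bounded clustering is obtained from lists of size $\floor{\frac{4s+6}{3}}$ and $\floor{\frac{8s+2}{3}}$. Theorem~\ref{Main} gives the following bounds.

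\begin{thm}
\label{LayoutThm}
For $s\geq1$:
\begin{itemize}
\item $s$-stack graphs are $(s+2)$-choosable with clustering $s+1$,
\item $s$-queue graphs are $(2s+1)$-choosable with clustering $2s$.
\end{itemize}
\end{thm}

For $s$-stack graphs, the number of colours meets the lower bound in~\cite{WoodSurvey}.

\end{document}
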